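\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Cor]{Definition}
\newtheorem{Rem}[Cor]{Remark}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\w{\omega}
\newcommand\dd{\mathrm d}
\newcommand\tup[1]{_{1\ldots #1}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Multiplicity Cycles from Logarithmic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Binyamini showed that the intersection multiplicities between a
  family of algebraic varieties and the integral manifolds of a
  Pfaffian system are bounded, at all points at once, by the local
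  multiplicities of one algebraic cycle of controlled degree. We give
  a short self-contained proof.

  The proof rests on a Rolle inequality for families of any dimension,
  which we read off from the leading terms of Puiseux series. The
  cycle is then produced by a two-term recursion, and the factor
  $k!/j!$ in the known degree bound drops to $\binom kj$.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Motivation}

Take a system of polynomial equations depending on a small parameter,
and restrict it to the integral manifold of a Pfaffian system through
a point $p\in\C^n$. Let $\nu(p)$ be the number of isolated solutions
that collapse to $p$ as the parameter tends to zero. Gabrielov
\cite{Gab} bounded $\nu(p)$ in terms of the degrees of the data. Such
a bound does not record the fact that $\nu$ can be large only on small
sets. Binyamini \cite{Bin} captured this fact by constructing a
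\emph{multiplicity cycle}, that is, an algebraic cycle $\Gamma$ with
\begin{equation*}
  \nu(p)\le\mult_p\Gamma \qquad\text{for all } p,
\end{equation*}
whose part of codimension $j$ has degree $O(d^j)$ for data of degree
$d$. From it he derived estimates for Milnor fibers, for trajectories
of vector fields and for group varieties.

The proof in \cite{Bin} is the only one known to us. It imports
Gabrielov's complex Rolle lemma, applies it in two nested inductions,
and obtains uniformity in $p$ by bounding the complexity of certain
semicontinuous functions. The proof given here includes its own Rolle
lemma and has a single induction. Its local part comes from one
formula, which expresses a multiplicity as a sum of exponents of
leading terms. Uniformity follows because a lower bound on
$\mult_p\Gamma$ is a linear condition on the Chow form of $\Gamma$.

\subsection{Statement of the main result}

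Let $M=\C^n$. We abbreviate a tuple $a_1,\ldots,a_m$ to $a\tup m$.
Let $\w\tup k$ be one-forms on $M$ with polynomial coefficients. They
are \emph{integrable at $p$} if $\w_1\wedge\cdots\wedge\w_k$ is
non-zero at $p$ and there are germs of complex manifolds
\begin{equation*}
  p\in S^k_p\subset\cdots\subset S^1_p\subset S^0_p=M,
  \qquad \operatorname{codim}S^i_p=i,\qquad \w_i|_{S^i_p}=0.
\end{equation*}
Let $U$ be the set of such points. It need not be open.

A \emph{family of polynomials} is a polynomial $f(x,e)$ in $x\in M$
whose coefficients are holomorphic on a disc $\Delta$ around $e=0$. We
put $\Delta^*=\Delta\setminus\{0\}$. Degrees always refer to $x$, and
the degree of a form is the largest degree of its coefficients.

\begin{Def}\label{def:mult}
  Let $f\tup{n-k}$ be families of polynomials and $p\in U$. The
  \emph{deformation multiplicity} $\mult_p(f\tup{n-k};\w\tup k)$ is
  the number of isolated solutions of $f\tup{n-k}(x,e)=0$ on $S^k_p$,
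  for $e\neq0$, that tend to $p$ as $e\to0$. Solutions are counted
  with their multiplicities.
\end{Def}

All cycles in this paper are effective. A \emph{mixed} cycle $\Gamma$
may have components of different dimensions, and $\Gamma^j$ is its
part of codimension $j$. The multiplicity at $p$ of a pure-dimensional
cycle is its local intersection number with a generic affine subspace
of complementary dimension through $p$. For mixed cycles,
$\mult_p\Gamma:=\sum_j\mult_p\Gamma^j$.

\begin{Thm}\label{thm:cycle}
  For any $f\tup{n-k}$ and $\w\tup k$ there is a mixed algebraic cycle
  $\Gamma$ in $M$, of dimension at most $k$, such that
  \begin{equation}\label{eq:main}
    \mult_p(f\tup{n-k};\w\tup k)\le\mult_p\Gamma
    \qquad\text{for every } p\in U.
  \end{equation}
  It is constructed algebraically from the data, by the recursion of
  Definition~\ref{def:cycle}.
\end{Thm}

\begin{Thm}\label{thm:degs}
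  Put $\beta_i=\deg f_i$, $\alpha_i=\deg\w_i$ and
  $D=\sum\alpha_i+\sum\beta_i$. For $0\le j\le k$, the cycle of
  Theorem~\ref{thm:cycle} satisfies
  \begin{equation*}
    \deg\Gamma^{n-j}\le
    \binom kj\,2^{(k-j)(k-j-1)/2}\,\beta_1\cdots\beta_{n-k}\,D^{k-j}.
  \end{equation*}
\end{Thm}

These are Theorems 1 and 2 of \cite{Bin}, with a shorter recursion for
the cycle and with $\binom kj$ in place of $k!/j!=(k-j)!\binom kj$.
When all degrees are at most $d$ we have $D\le nd$, which gives the
following.

\begin{Cor}
  If $f\tup{n-k}$ and $\w\tup k$ have degrees at most $d$, then
  \begin{equation*}
    \deg\Gamma^{n-j}\le\binom kj\,2^{(k-j)(k-j-1)/2}\,n^{k-j}\,d^{n-j}.
  \end{equation*}
\end{Cor}

\subsection{Structure of this paper}

Section~\ref{sec:background} places the argument among earlier ones
and lists the textbook facts it uses. Section~\ref{sec:cycles}
contains the Rolle inequality, the construction and the proofs of the
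theorems. The passage from finitely many points to all of $U$ is
justified in Section~\ref{sec:compact}.

\section{Background}\label{sec:background}

\subsection{Real and complex Pfaffian systems}

Khovanskii's real Rolle lemma \cite{Kho} bounds the number of points
where a curve crosses a separating solution of $\w=0$. The bound is
the number of tangencies between the curve and $\w$, plus the number
of non-compact components of the curve. Each application trades a
Pfaffian equation for a polynomial one. See \cite{LN,NY} for recent
accounts.

Gabrielov's complex analog \cite[Theorem~1.2]{Gab} concerns a family
of curves, and counts the intersections that tend to $p$. His bound is
the number of zeros of a Jacobian, plus the number of intersections
with a generic hyperplane $\{H=0\}$ through $p$. To make the last term
independent of $p$, Binyamini records it as a new Pfaffian equation
$\dd H=0$. This system is as long as the original one, and $\dd H$
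must be eliminated in its turn. That is the origin of the nested
induction in \cite{Bin}, and of the factor $k!/j!$. Our
Lemma~\ref{lem:rolle} applies in every dimension and compares
algebraic multiplicities, so it leaves no hyperplane behind.

We borrow several ideas. The elimination of one form at a time is
Khovanskii's. The perturbations by $ce^N$ and the use of Puiseux
expansions in $e$ go back to \cite{Gab}. So does the idea of letting
the Jacobian involve the derivative in $e$: for curves, the linear
system of \S\ref{sec:rolle} is spanned by Gabrielov's Jacobians. A
Rolle inequality for cycles along a trajectory, without a parameter,
is proved branch by branch in \cite[\S2]{Bin-cycles}. The strategy of
testing the estimate on a finite set comes from
\cite{Bin-morse,Bin}. None of the results of these papers is used
below.

\subsection{Cycles and multiplicities}\label{sec:facts}

We use Bezout's theorem, Sard's theorem, and the basic rules for
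proper intersections of cycles (associativity, conservation of number
and the projection formula). We also need four classical facts.

\begin{enumerate}
\item[(A)] Let $Z$ be a germ of a $j$-cycle at $0\in\C^n$. If $j$
  linear forms have no common zero other than $0$ on the tangent cone
  of $Z$, then their zero set meets $Z$ with intersection number
  $\mult_0Z$ \cite[\S11.2]{Chi}.

  Hence, if a linear map $t\colon\C^n\to\C^{j+1}$ has no zero other
  than $0$ on that cone, then $\mult_0t_*Z=\mult_0Z$. To see this,
  pull back the equations of a generic line through $0$ and apply the
  projection formula.

\item[(B)] If $\rho$ is a finite surjective map of irreducible germs,
  then $\rho_*\dv\phi$ is the divisor of the norm of $\phi$
  \cite[Proposition~1.4]{Ful}.

\item[(C)] The formal Puiseux series over an algebraically closed
  field of characteristic zero form an algebraically closed field
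  \cite[Corollary~13.15]{Eis}.

\item[(D)] An algebraic $j$-cycle $Z$ in $M$ has a \emph{Chow form}
  $F_Z(u)$ \cite[Chapters~3 and~4]{GKZ}. This is a polynomial of degree
  $(j+1)\deg Z$ in the coefficients of $j+1$ affine functions
  $u=(u_0,\ldots,u_j)$. When their linear parts are generic,
  $y\mapsto F_Z(u-y)$ is an equation of the divisor $u_*Z$ in
  $\C^{j+1}$.
\end{enumerate}

\section{The multiplicity cycles}\label{sec:cycles}

\subsection{Families and their branches}\label{sec:branches}

In this subsection germs are taken at $(p,0)\in M\times\Delta$, and we
place $p$ at the origin. A \emph{family of dimension $r$} is a germ
$Y$ of an analytic $(r+1)$-cycle with no component in $\{e=0\}$. Its
limit and its multiplicity are
\begin{equation*}
  Y^0:=Y\cdot\{e=0\},\qquad \mu(Y):=\mult_pY^0.
\end{equation*}
Let $r\ge1$, and let $\phi$ be a holomorphic germ that vanishes
identically on no component of $Y$. We write $Y\cdot\phi$ for the
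divisor of $\phi$ on $Y$ \emph{with the components in $\{e=0\}$
  discarded}. It is a family of dimension $r-1$.

Choose linear coordinates $x=(t,y)\in\C^r\times\C^{n-r}$ such that $t$
has no zero other than $0$ on the tangent cone of $Y^0$. By (A), the
map $\rho=(t,e)$ is finite on $Y$, of degree $\mu(Y)$.

Let $\kappa$ be an algebraic closure of $\C(z_1,\ldots,z_r)$. Let
$\Omega$ be the field of Puiseux series in $e$ whose coefficients are
Puiseux series in $s$ over $\kappa$. It is algebraically closed by
(C). A non-zero $\phi\in\Omega$ has a leading term $c\,e^as^b$ with
$c\in\kappa^*$, found by minimizing first $a$ and then $b$. We set
\begin{equation*}
  v(\phi):=(a,b),\qquad b(\phi):=b,\qquad v(0):=\infty.
\end{equation*}
With the lexicographic order, $v$ is a valuation. We embed $\C\{t,e\}$
in $\Omega$ by $t_j=sz_j$, so that
\begin{equation}\label{eq:v-base}
  v\bigl(e^a(u(t)+O(e))\bigr)=(a,\ord_0u)\qquad\text{for } u\neq0.
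\end{equation}

A \emph{branch} $\sigma$ of $Y$ is an extension of this embedding to
the field of meromorphic functions on a component of $Y$. We count it
as many times as the component occurs in $Y$, so there are $\mu(Y)$
branches. The image of $\phi$ is denoted by $\phi_\sigma$.

\begin{Lem}\label{lem:branches}
  With $Y$ and $\phi$ as above,
  \begin{equation}\label{eq:count}
    \mu(Y\cdot\phi)=\sum_\sigma b(\phi_\sigma).
  \end{equation}
  On every branch, holomorphic germs have value $\ge0$, the
  coordinates $x_i$ have value $\ge(0,1)$, and germs vanishing at the
  origin have value $>0$.
\end{Lem}
\begin{proof}
  Write the norm $\prod_\sigma\phi_\sigma\in\C\{t,e\}$ as
  $e^a(u(t)+O(e))$ with $u\neq0$. By \eqref{eq:v-base}, the right side
  of \eqref{eq:count} is $\ord_0u$. By (B), $\rho_*(Y\cdot\phi)$ is
  the divisor of the factor $u(t)+O(e)$. Intersecting with $\{e=0\}$
  gives $t_*(Y\cdot\phi)^0=\dv u$. The $(r-1)$-cycle $(Y\cdot\phi)^0$
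  is supported in $Y^0$, so by (A) its multiplicity is $\ord_0u$ as
  well.

  Holomorphic germs on $Y$ are integral over $\C\{t,e\}$, and
  therefore have value $\ge0$. On $Y^0$ we have $|x|=O(|t|)$ by the
  choice of $t$. So the $l$-th elementary symmetric function of the
  $(x_i)_\sigma$ is $O(|t|^l)$ at $e=0$, and has value $\ge(0,l)$. The
  roots of a monic polynomial with such coefficients have value
  $\ge(0,1)$. Finally, a germ vanishing at the origin lies in the
  ideal $(x,e)$.
\end{proof}

Subtracting a high power of $e$ changes no leading term. Thus
\eqref{eq:count} gives
\begin{equation}\label{eq:stable}
  \mu\bigl(Y\cdot(\phi-ce^N)\bigr)=\mu(Y\cdot\phi)
  \qquad\text{for all large $N$ and all $c\in\C$.}
\end{equation}

\subsection{Smoothing}

Fix a finite set $P\subset U$, and nested representatives of the germs
$S^i_p$ for $p\in P$. Call a tuple $f\tup m$ of families of
polynomials \emph{regular} for $\w\tup k$ if $0$ is a regular value of
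$f\tup m$ on $M\times\Delta^*$ and on each $S^i_p\times\Delta^*$ with
$i\le k$, $p\in P$. The empty tuple is regular. For any family of
polynomials $h$ and any $N\ge0$,
\begin{equation}\label{eq:sard}
  f\tup m\text{ regular}\ \Longrightarrow\
  (f\tup m,\,h-ce^N)\text{ regular for almost every } c.
\end{equation}
Indeed, it suffices that $c$ be a regular value of $h/e^N$ on each of
the finitely many manifolds cut out by $f\tup m$.

\begin{Lem}\label{lem:smooth}
  For any $f\tup{n-k}$ there is a regular tuple of the form
  $\tilde f_i=f_i-c_ie^{N_i}$ such that
  \begin{equation*}
    \mult_p(f\tup{n-k};\w\tup k)\le\mult_p(\tilde f\tup{n-k};\w\tup k)
    \qquad\text{for all } p\in P.
  \end{equation*}
\end{Lem}
\begin{proof}
  We perturb $f_1,f_2,\ldots$ in turn. By \eqref{eq:sard}, it is
  enough to show that replacing one $f_i$ by $f_i-ce^N$ does not lower
  the multiplicity at $p$, for large $N$ and all but finitely many
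  $c$.

  Work in the germ of $S^k_p\times\Delta$ at $(p,0)$. The solutions
  counted in Definition~\ref{def:mult} sweep out the one-dimensional
  components of $\{f\tup{n-k}=0\}$ that are not in $\{e=0\}$. Let $C$
  be the cycle formed by these curves with their multiplicities, so
  that the deformation multiplicity is $\mu(C)$. Define $\tilde C$ in
  the same way after the replacement.

  The equations other than $f_i$ define a space whose components have
  dimension at least two. Let $Y$ be the cycle formed, with their
  multiplicities, by the two-dimensional components on which neither
  $e$ nor $f_i$ vanishes identically. Let $Z$ be the union of the
  remaining components. Each of those lies in $\{e=0\}$ or meets
  $\{f_i=0\}$ in a set of pure dimension at least two. So no curve of
  $C$ lies in $Z$, and therefore $C\le Y\cdot f_i$.

  On the other hand, $Y\cap Z$ has dimension at most one, and a curve
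  not in $\{e=0\}$ lies in $\{f_i=ce^N\}$ for at most one $c$. For all
  but finitely many $c$, then, no curve of $Y\cdot(f_i-ce^N)$ lies in
  $Z$, and therefore $Y\cdot(f_i-ce^N)\le\tilde C$. Now
  \eqref{eq:stable} gives $\mu(C)\le\mu(\tilde C)$.
\end{proof}

\subsection{The Rolle inequality}\label{sec:rolle}

Let $f\tup m$ be regular for $\w\tup k$, with $m+k\le n$, and let
$p\in P$. The closure of $\{f\tup m=0\}\cap(S^k_p\times\Delta^*)$
defines a reduced family of dimension $n-m-k$ at $(p,0)$. We denote
its multiplicity $\mu$ by $\mult_p(f\tup m;\w\tup k)$. For $m+k=n$
this agrees with Definition~\ref{def:mult}.

The \emph{logarithmic Jacobian} is the $(m+k)\times(n+1)$ matrix
obtained by evaluating the forms
$\dd f_1,\ldots,\dd f_m,\w_1,\ldots,\w_k$ on the vector fields
\begin{equation*}
  e\,\partial_e,\ \partial_{x_1},\ \ldots,\ \partial_{x_n}.
\end{equation*}
Let $L$ be the $\C$-linear span of its maximal minors. This space does
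not depend on the affine coordinates in $M$. It consists of families
of polynomials of degree at most $\sum\deg f_i+\sum\deg\w_i$.

\begin{Lem}\label{lem:rolle}
  Suppose $k\ge1$. Choose a generic $h\in L$, then a large $N$, then
  $c$ outside a set of measure zero, and put $g=h-ce^N$. Then
  $(f\tup m,g)$ is regular for $\w\tup{k-1}$, and for all $p\in P$,
  \begin{equation}\label{eq:rolle}
    \mult_p(f\tup m;\w\tup k)\le
    \mult_p(f\tup m;\w\tup{k-1})+\mult_p(f\tup m,g;\w\tup{k-1}).
  \end{equation}
\end{Lem}
\begin{proof}
  Regularity follows from \eqref{eq:sard}. Fix $p\in P$, and let $Y$
  be the family defined by $f\tup m$ on $S^{k-1}_p$. Its dimension is
  $r=n-m-k+1\ge1$. Let $\pi$ be a holomorphic germ on $M$ that
  restricts to a reduced equation of $S^k_p$ in $S^{k-1}_p$. By
  regularity, the three terms of \eqref{eq:rolle} are
  $\mu(Y\cdot\pi)$, $\mu(Y)$ and $\mu(Y\cdot g)$. In view of
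  \eqref{eq:stable}, it suffices to show that a generic $h\in L$
  vanishes identically on no component of $Y$ and satisfies
  \begin{equation}\label{eq:goal}
    \mu(Y\cdot\pi)\le\mu(Y)+\mu(Y\cdot h).
  \end{equation}

  Take coordinates $(t,y)$ as in \S\ref{sec:branches}, and lift
  $e\,\partial_e,\partial_{t_1},\ldots,\partial_{t_r}$ through $\rho$
  to meromorphic vector fields $\xi_0,\xi_1,\ldots,\xi_r$ on $Y$. Fix
  a branch and drop it from the notation. A derivation extends
  uniquely to an algebraic extension in characteristic zero. Hence the
  fields $\xi_0$, $\xi_j$ (for $j\ge1$) and $E:=\sum_{j\ge1}t_j\xi_j$
  act on the branch as the termwise derivations $e\,\partial_e$,
  $s^{-1}\partial_{z_j}$ and $s\,\partial_s$ of $\Omega$. In
  particular, using Lemma~\ref{lem:branches} for the second
  inequality,
  \begin{equation}\label{eq:deriv}
    v(\xi_j\phi)\ge v(\phi)-(0,1),\qquad v(\xi_jx_i)\ge0
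    \qquad(0\le j\le r).
  \end{equation}

  \emph{Step 1: the values of $\w_k$.} Let
  $\gamma:=\min_jv(\w_k(\xi_j))$. We claim that
  \begin{equation}\label{eq:gamma}
    v(\pi)-(0,1)\le\gamma\le v(\pi).
  \end{equation}
  The form $\w_k$ vanishes on $S^k_p$, but not on
  $T_pS^{k-1}_p=\bigcap_{i<k}\ker\w_i(p)$. So on $S^{k-1}_p$ it equals
  $w\,\dd\pi+\pi\sum\eta_i\,\dd x_i$, with $w,\eta_i$ holomorphic and
  $w(p)\neq0$. For a vector field $\xi$ on $Y$ this reads
  \begin{equation*}
    \w_k(\xi)=w\,\xi\pi+\pi\sum\eta_i\,\xi x_i .
  \end{equation*}
  The lower bound in \eqref{eq:gamma} now follows from
  \eqref{eq:deriv}.

  For the upper bound, note that $v(\pi)=(a,b)\neq(0,0)$, because
  $\pi(p)=0$. Take $\xi=\xi_0$ if $a\neq0$, and $\xi=E$ otherwise.
  This field multiplies each monomial by a constant, which is non-zero
  for the leading monomial of $\pi$. Thus $v(\xi\pi)=v(\pi)$ and
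  $v(\xi x_i)\ge v(x_i)>0$, whence $v(\w_k(\xi))=v(\pi)$. Since $\xi$
  is a combination of the $\xi_j$ with coefficients of value $\ge0$,
  we get $\gamma\le v(\pi)$.

  \emph{Step 2: the minors.} In the logarithmic Jacobian, replace the
  fields $e\,\partial_e,\partial_{t_1},\ldots,\partial_{t_r}$ by
  $\xi_0,\ldots,\xi_r$. This adds to each of the first $r+1$ columns a
  combination of the $y$-columns, with coefficients $\xi_jy_i$. These
  have value $\ge0$ by \eqref{eq:deriv}, so the least value of a
  maximal minor does not change. The $n-r$ forms
  $\dd f\tup m,\w\tup{k-1}$ vanish on the $\xi_j$, and the matrix
  becomes
  \begin{equation*}
    \begin{pmatrix}
      0&\cdots&0&A\\
      \w_k(\xi_0)&\cdots&\w_k(\xi_r)&*
    \end{pmatrix}.
  \end{equation*}
  Here $A$ is the square matrix of values of those $n-r$ forms on the
  fields $\partial_{y_i}$. Its determinant $J$ is a holomorphic germ,
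  the same for all branches. By regularity the $n-r$ forms are
  independent along $Y\setminus\{e=0\}$, so $J\neq0$ on each branch.

  Every non-zero maximal minor of the new matrix is one of the
  $\pm J\w_k(\xi_j)$. The least value on $L$ is therefore
  $v(J)+\gamma$, and it is attained by all $h$ outside a proper linear
  subspace.

  \emph{Step 3: summation.} By \eqref{eq:gamma}, $\gamma$ has the same
  first coordinate as $v(\pi)$, and its second coordinate is at least
  $b(\pi)-1$. So a generic $h\in L$ is non-zero on every branch
  $\sigma$ and satisfies
  \begin{equation*}
    b(h_\sigma)\ge b(J_\sigma)+b(\pi_\sigma)-1 .
  \end{equation*}
  Summing over the $\mu(Y)$ branches and applying \eqref{eq:count}, we
  obtain
  \begin{equation*}
    \mu(Y\cdot h)\ge\mu(Y\cdot J)+\mu(Y\cdot\pi)-\mu(Y).
  \end{equation*}
  Since $\mu(Y\cdot J)\ge0$, this proves \eqref{eq:goal}.
\end{proof}

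\begin{Rem}
  The column $e\,\partial_e$ cannot be omitted. In $\C^3$ take
  $\w_1=\dd x_3$, $f_1=x_1x_2-e$ and $f_2=x_3-x_1^q+e$ with $q\ge3$.
  At the origin $\mu(Y\cdot\pi)=q$ and $\mu(Y)=2$. The only maximal
  minor avoiding that column is $qx_1^q$, which has no zeros on $Y$
  for $e\neq0$.
\end{Rem}

\subsection{The construction}

\begin{Def}\label{def:cycle}
  Let $f\tup m$ be regular for $\w\tup k$, with $m+k\le n$. If $k=0$,
  let $X$ be the closure of $\{f\tup m=0,\ e\neq0\}$ in
  $M\times\Delta$, and put $\Gamma(f\tup m;\emptyset):=X\cdot\{e=0\}$.
  If $k\ge1$, take $g$ from Lemma~\ref{lem:rolle} and put
  \begin{equation*}
    \Gamma(f\tup m;\w\tup k):=
    \Gamma(f\tup m;\w\tup{k-1})+\Gamma(f\tup m,g;\w\tup{k-1}).
  \end{equation*}
  The \emph{multiplicity cycle} of an arbitrary tuple $f\tup{n-k}$ is
  $\Gamma(\tilde f\tup{n-k};\w\tup k)$, with $\tilde f\tup{n-k}$ taken
  from Lemma~\ref{lem:smooth}.
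\end{Def}

The cycle is thus a sum of $2^k$ limits of complete intersections. The
set $P$ affects only how generic the constants must be and how large
the exponents $N$ must be.

\begin{Prop}\label{prop:finite}
  Let $f\tup m$ be regular for $\w\tup k$, with $m+k\le n$, and put
  $\Gamma=\Gamma(f\tup m;\w\tup k)$. Then $\Gamma$ is algebraic, its
  components have codimension between $m$ and $m+k$, and
  \begin{equation*}
    \mult_p(f\tup m;\w\tup k)\le\mult_p\Gamma\qquad\text{for } p\in P.
  \end{equation*}
  If $B\ge\prod\deg f_i$ and $D\ge\sum\deg f_i+\sum\deg\w_i$, then
  \begin{equation*}
    \deg\Gamma^{m+i}\le\binom ki\,2^{i(i-1)/2}BD^i
    \qquad(0\le i\le k).
  \end{equation*}
\end{Prop}
\begin{proof}
  We use induction on $k$. For $k=0$ the two multiplicities are equal
  by definition. The generic fiber of $X$ has codimension $m$ and
  degree at most $B$, by Bezout's theorem. The closure of $X$ in
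  $\mathbb P^n\times\Delta$ is a union of components of the set
  defined by the homogenized equations. Its fibers near $e=0$ are
  projective cycles of constant degree. Hence $\Gamma$ is algebraic,
  of codimension $m$ and degree at most $B$.

  For $k\ge1$ the inequality at $p$ follows from \eqref{eq:rolle} and
  the inductive hypothesis. Since $\deg g\le D$, the hypothesis
  applies to the first summand of $\Gamma$ with parameters $(m,B,D)$,
  and to the second with $(m+1,BD,2D)$. Therefore
  \begin{align*}
    \deg\Gamma^{m+i}
    &\le\binom{k-1}{i}2^{i(i-1)/2}BD^i
      +\binom{k-1}{i-1}2^{(i-1)(i-2)/2}BD\,(2D)^{i-1}\\
    &=\binom ki\,2^{i(i-1)/2}BD^i ,
  \end{align*}
  where the second term is absent for $i=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cycle} and~\ref{thm:degs}]
  Let $P\subset U$ be finite. The perturbation of
  Lemma~\ref{lem:smooth} does not raise degrees. By that lemma and
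  Proposition~\ref{prop:finite}, with $m=n-k$ and $i=k-j$, the
  multiplicity cycle has dimension at most $k$, obeys the bounds of
  Theorem~\ref{thm:degs}, and satisfies \eqref{eq:main} on $P$.

  The sum $d$ of those bounds does not depend on $P$. We may therefore
  take for $P$ the set given by Proposition~\ref{prop:compact} below,
  for this $d$ and for $\nu(p)=\mult_p(f\tup{n-k};\w\tup k)$. Then
  \eqref{eq:main} holds on all of $U$.
\end{proof}

\section{A compactness property for cycles of bounded degree}
\label{sec:compact}

\begin{Prop}\label{prop:compact}
  For any function $\nu\colon U\to\Z_{\ge0}$ and any $d$ there is a
  finite set $P\subset U$ with the following property. If a mixed
  algebraic cycle $\Gamma$ of total degree at most $d$ satisfies
  $\nu(p)\le\mult_p\Gamma$ on $P$, then it does so on $U$.
\end{Prop}
\begin{proof}
  Let $\Lambda$ be the vector space of tuples $(u_0,\ldots,u_n)$ of
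  affine functions on $M$. Let $\Lambda_p$ be the subspace of tuples
  vanishing at $p$; the constant tuples form a complement to it.

  Let $Z$ be a $j$-cycle, and regard $F_Z$ as a polynomial on
  $\Lambda$ that depends only on $u=(u_0,\ldots,u_j)$. For a generic
  element of $\Lambda_p$, the map $u$ has no zero on $Z$ other than
  $p$, and its linear part has no zero other than $0$ on the tangent
  cone at $p$. By (D) and (A),
  \begin{equation*}
    \ord_{y=0}F_Z(u-y)=\mult_0u_*Z=\mult_pZ .
  \end{equation*}
  That is, $\mult_pZ$ is the order of vanishing of $F_Z$ along
  $\Lambda_p$. Orders add under products, so the same holds for
  $\Gamma$ and $F_\Gamma:=\prod_jF_{\Gamma^j}$.

  Now $F_\Gamma$ lies in the finite-dimensional space $V$ of
  polynomials on $\Lambda$ of degree at most $(n+1)d$. The inequality
  $\nu(p)\le\mult_p\Gamma$ says that $F_\Gamma$ lies in the linear
  subspace $V_p\subset V$ of polynomials vanishing to order at least
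  $\nu(p)$ along $\Lambda_p$. Choose a finite $P$ with
  $\bigcap_{p\in P}V_p=\bigcap_{p\in U}V_p$.
\end{proof}

\end{document}
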